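\documentclass[10pt]{article}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\title{A short proof of the eigenvalue distribution estimates for\\ spatio-spectral limiting operators in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F,S\subset\R^d$ be bounded sets with maximally Ahlfors regular boundaries, and let $P_F$ and $B_S$ be the projections of $L^2(\R^d)$ that cut a function off to $F$ in space and to $S$ in frequency. Hughes, Israel and Mayeli bounded the number of eigenvalues of $B_SP_FB_S$ in $(\epsilon,1-\epsilon)$, and deduced an error bound in Landau's formula for the number of eigenvalues above $\epsilon$. We give a short, self-contained proof of both estimates. It covers every $\epsilon$, its constants depend only on $d$, and it yields the sharp rate recently found by Azimifard, Hughes, Israel and Mayeli.

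The proof tests the eigenfunctions against windowed Fourier series on cubes covering $F$. Its analytic tools are the theorems of Parseval, Plancherel and Bessel. It uses no Schatten quasi-norms, no singular value estimates for intervals or cubes, and no decomposition of the operator.
\end{abstract}

\section{Introduction}

For measurable sets $F,S\subset\R^d$, the formulas $P_Ff=\chi_Ff$ and $B_Sf=\mathcal F^{-1}[\chi_S\widehat f\,]$ define two orthogonal projections on $L^2(\R^d)$. The product $T=T_{F,S}=B_SP_FB_S$ is known as a \emph{spatio-spectral limiting operator}. Its eigenvalues measure how well functions with frequencies in $S$ can be concentrated on $F$.

Suppose that $F$ and $S$ have finite measure. The kernel of $P_FB_S$ is $\chi_F(x)\,\mathcal F^{-1}[\chi_S](x-y)$, whose squared $L^2$ norm is $(2\pi)^{-d}|F||S|$ by Plancherel's theorem. Hence $T=(P_FB_S)^*(P_FB_S)$ is compact, and its positive eigenvalues $1\ge\lambda_1\ge\lambda_2\ge\cdots$, repeated according to multiplicity, satisfy
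\begin{equation}\label{eq:trace}
\sum_n\lambda_n=(2\pi)^{-d}|F||S|.
\end{equation}
Landau \cite{Lan75} showed that, when one of the sets is dilated, the number of eigenvalues above a fixed level in $(0,1)$ is asymptotic to this trace. Quantitative forms of his theorem concern the counting functions
\[
M_\epsilon(T)=\#\{n:\epsilon<\lambda_n<1-\epsilon\},\qquad N_\epsilon(T)=\#\{n:\lambda_n>\epsilon\}.
\]

The purpose of this paper is to give a simple proof of the two theorems below, which contain Theorems 1.1 and 1.2 of Hughes, Israel and Mayeli \cite{HIM25}. Logarithms are to base $2$, and the constants implied by $\lesssim$ depend on $d$ alone.

\begin{theorem}\label{thm1}
Let $d\ge2$. Suppose that the bounded measurable sets $F,S\subset\R^d$ have maximally Ahlfors regular boundaries, in the sense of \eqref{eq:ahlfors}, with constants $\kappa_{\partial F}$ and $\kappa_{\partial S}$. Put
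\[
H=\cH_{d-1}(\partial F)\,\cH_{d-1}(\partial S),\qquad R=H^{1/(d-1)},
\]
and assume $0<H<\infty$. Let $T=T_{F,S}$, $\epsilon\in(0,1/2)$ and $L=\log(\epsilon^{-1})$. Then
\begin{equation}\label{eq:sharp}
M_\epsilon(T)\lesssim E(L):=\frac{L\,(R+L)^{d-1}\log(2+R/L)}{\kappa_{\partial F}\,\kappa_{\partial S}}.
\end{equation}
In particular, if $H\ge64^{d-1}$, then
\begin{equation}\label{eq:HIM}
M_\epsilon(T)\lesssim\frac{H}{\kappa_{\partial F}\,\kappa_{\partial S}}\Bigl\{\log(H)\,L^d+\log(H)^3\,L\Bigr\}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:HIM} is the main estimate of \cite{HIM25} (it is vacuous when $H=\infty$). It follows at once from \eqref{eq:sharp}. Indeed, for $R\ge64$ and $L\ge1$ we have $R+L\le2RL$ and $\log(2+R/L)\le2\log H$, so that
\begin{equation}\label{eq:compare}
E(L)\lesssim\frac{H}{\kappa_{\partial F}\,\kappa_{\partial S}}\log(H)\,L^d.
\end{equation}

To prove \eqref{eq:sharp}, we cover $F$ by cubes that shrink towards $\partial F$ down to a smallest size. On each cube we multiply the Fourier basis by a window made of about $L$ convolutions. If one of the resulting wave packets is supported in $F$ and its frequency is far from $\partial S$, then it is almost orthogonal to the eigenfunctions counted by $M_\epsilon(T)$. Packets of the smallest size may cross $\partial F$, but at that size a frequency far from $\partial S$ must lie outside $S$. Such a packet is almost orthogonal to the whole range of $B_S$, wherever it is supported. A dimension count (Lemma \ref{lem:count}) then reduces the theorem to counting lattice points near $\partial F$ and $\partial S$.

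The second theorem comes from the first and \eqref{eq:trace} by one integration.

\begin{theorem}\label{thm2}
Let $F$, $S$ and $T$ be as in Theorem \ref{thm1}. Let $\epsilon\in(0,1)$ and $L=\log(\min\{\epsilon,1-\epsilon\}^{-1})$. Then
\[
\bigl|N_\epsilon(T)-(2\pi)^{-d}|F||S|\bigr|\lesssim E(L).
\]
If $H\ge64^{d-1}$, then $E(L)$ may be replaced by the right-hand side of \eqref{eq:HIM}.
\end{theorem}

\subsection{Comparison to previous proofs}

Marceca, Romero and Speckbacher \cite{MRS24} treated this class of domains first, with a larger logarithmic factor. They decompose the operator and add up the pieces using the inequality $\|X+Y\|_p^p\le\|X\|_p^p+\|Y\|_p^p$ for Schatten quasi-norms, $0<p\le1$. The proof of \eqref{eq:HIM} in \cite{HIM25} applies this method twice, once to each domain, each time with inner and outer approximations. Its starting point is an estimate for two cubes \cite{IM24}, which rests on the one-dimensional bounds of Karnik, Romberg and Davenport \cite{KRD21}. Kulikov and Dam Larsen \cite{KDL26} improved the method by exploiting the distance from a Whitney cube to the complement of the domain. For dilates of fixed sets whose boundaries have finite upper Minkowski content, they came within one logarithm of the rate \eqref{eq:sharp} for $L$ up to a multiple of $R$. They also showed that cubes attain this rate in a wide range of $\epsilon$.

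The closest earlier work, and the simplest earlier argument for general domains that we know, is that of Azimifard, Hughes, Israel and Mayeli \cite{AHIM26}. They removed the last logarithm, so the rate in \eqref{eq:sharp} is due to them. They also treat fractal boundaries and perturbations, which we do not consider. Their theorem does not literally contain \eqref{eq:HIM}: it restricts $\epsilon$, and it involves the diameters of the sets, which the boundary measures and regularity constants do not control (take two distant unit balls). Our contribution, however, is the proof.

The argument of \cite{AHIM26} passes to the Schatten quasi-norm of $(1-P_F)B_SP_F$ with $p=1/L$. It bounds the singular values of the Fourier transform between two cubes by Taylor approximation and tensor products. It splits $\chi_S$ into a smoothed multiplier and a remainder, and cuts the remainder along a grid to get an off-diagonal Schatten estimate for each Whitney cube. It then estimates the boundary layer of $F$ separately and reassembles everything by the $p$-triangle inequality. Here all of these operator estimates are replaced by Parseval's identity and Lemma \ref{lem:count}, which is an application of Bessel's inequality. The two proofs share three ingredients: a Whitney-type cover stopped at a scale proportional to $L$ (see also \cite{KDL26}), a power of $\sin t/t$ of order about $L$, and a weighted lattice sum near $\partial S$.

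Counting eigenvalues with wave packets that are approximate eigenfunctions is an idea of Israel \cite{Isr15}. It was developed for cubes in \cite{IM24,MRS24}, and for disks and balls in \cite{HIM26a,HIM26b}. In those arguments the packets form a basis or frame of $L^2(F)$ fitted to the shape of $F$, and fixed Gevrey windows cost additional logarithms. Lemma \ref{lem:count} is a variant of their counting lemmas. Its new feature is that packets may leave $F$, so nothing has to be fitted to the boundary. The logarithmic losses disappear because the window depends on $\epsilon$. That window is the classical iterated-convolution cutoff associated with Ehrenpreis (see \cite[\S\S1.3--1.4]{Hor90}), and Parseval's identity is applied to it as in \cite{DGM86}.

\subsection{Organization of the paper}

Section \ref{sec:notation} fixes notation. Section \ref{sec:geometry} contains the lattice estimate and the cover of $F$. Section \ref{sec:framework} contains the counting lemma and the wave packets. Theorem \ref{thm1} is proved in Section \ref{sec:main}, and Theorem \ref{thm2} in Section \ref{sec:thm2}. No result from the references is used in the proofs.

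\section{Notation}\label{sec:notation}

\begin{itemize}
\item The Fourier transform is $\mathcal Ff(\xi)=\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, and $\|f\|$ is the $L^2$ (or Hilbert space) norm.
\item A set $A$ has indicator $\chi_A$, Lebesgue measure $|A|$, and $(d-1)$-dimensional Hausdorff measure $\cH_{d-1}(A)$. The last is normalized to agree with Lebesgue measure on hyperplanes.
\item $B(x,r)$ is the closed Euclidean ball, $\|x\|_\infty=\max_k|x_k|$, and $Q(x,r)=x+[-r,r]^d$.
\item For a nonempty bounded set $\Omega\subset\R^d$, put
\[
\ell_\Omega=\cH_{d-1}(\partial\Omega)^{1/(d-1)},\qquad\rho_\Omega(x)=\min_{y\in\partial\Omega}\|x-y\|_\infty.
\]
Thus $R=\ell_F\ell_S$. Since cubes are connected,
\begin{equation}\label{eq:side}
\|y-x\|_\infty<\rho_\Omega(x)\quad\Longrightarrow\quad\chi_\Omega(y)=\chi_\Omega(x).
\end{equation}
\end{itemize}

\section{Dyadic covers of Ahlfors regular domains}\label{sec:geometry}

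In the terminology of \cite{MRS24}, the boundary of $\Omega$ is \emph{maximally Ahlfors regular} with constant $\kappa_{\partial\Omega}>0$ if
\begin{equation}\label{eq:ahlfors}
\cH_{d-1}(\partial\Omega\cap B(y,r))\ge\kappa_{\partial\Omega}\,r^{d-1}\qquad\text{whenever }y\in\partial\Omega\text{ and }0<r\le\ell_\Omega.
\end{equation}
Throughout this section, $\Omega$ is bounded, satisfies \eqref{eq:ahlfors}, and has $0<\ell_\Omega<\infty$. The projection and packing arguments below are standard; compare \cite[Proposition 3.1]{HIM25}.

\begin{lemma}\label{lem:geometry}
Every $x\in\Omega$ satisfies $\rho_\Omega(x)\le\ell_\Omega$. Moreover, for $0<h\le t$,
\begin{equation}\label{eq:lattice}
\sum_{z\in h\Z^d}\Bigl(1+\frac{\rho_\Omega(z)}t\Bigr)^{-2d}\lesssim\frac1{\kappa_{\partial\Omega}}\Bigl(\frac th\Bigr)^d\Bigl(1+\frac{\ell_\Omega}t\Bigr)^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in\Omega$, then $\Omega$ contains a cube of side $\rho_\Omega(x)$, by \eqref{eq:side}. Every line through this cube meets $\partial\Omega$, because $\Omega$ is bounded. So the projection of $\partial\Omega$ onto a coordinate hyperplane has measure at least $\rho_\Omega(x)^{d-1}$. Projections do not increase $\cH_{d-1}$, and the first claim follows.

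Let $Y\subset\partial\Omega$ be a set whose points are more than $t$ apart in the norm $\|\cdot\|_\infty$. The balls $B(y,\min\{t/2,\ell_\Omega\})$, $y\in Y$, are disjoint, so \eqref{eq:ahlfors} gives
\[
\#Y\le\kappa_{\partial\Omega}^{-1}(1+2\ell_\Omega/t)^{d-1}.
\]
Take $Y$ maximal. Then for every $z$ there is $y\in Y$ with $\|z-y\|_\infty\le\rho_\Omega(z)+t$. Therefore the sum in \eqref{eq:lattice} is at most
\[
4^d\sum_{y\in Y}\ \sum_{z\in h\Z^d}\bigl(1+\|z-y\|_\infty/t\bigr)^{-2d}.
\]
Since $h\le t$, each inner sum is $\lesssim h^{-d}\int_{\R^d}(1+\|x\|_\infty/t)^{-2d}\,dx\lesssim(t/h)^d$.
\end{proof}

The cubes in the next statement are allowed to overlap.

\begin{proposition}\label{prop:cover}
Let $r_0>0$ and $r_j=2^jr_0$, and let $j_*$ be the least integer $j\ge0$ with $r_j\ge\ell_\Omega$. There are sets $\cC_0,\dots,\cC_{j_*}\subset\R^d$ such that:
\begin{enumerate}
\item the cubes $Q(c,r_j)$, with $0\le j\le j_*$ and $c\in\cC_j$, cover $\Omega$;
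\item if $j\ge1$ and $c\in\cC_j$, then $Q(c,3r_j)\subset\Omega$;
\item $\#\cC_j\lesssim\kappa_{\partial\Omega}^{-1}(1+\ell_\Omega/r_j)^{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $x\in\Omega$, take the least $j\ge0$ with $\rho_\Omega(x)\le8r_j$. By Lemma \ref{lem:geometry}, $j\le j_*$. Choose $c\in r_j\Z^d$ with $x\in Q(c,r_j)$, and put $c$ in $\cC_j$. This gives property 1. If $j\ge1$, then $\rho_\Omega(x)>4r_j$, so $Q(c,3r_j)\subset Q(x,4r_j)\subset\Omega$ by \eqref{eq:side}. Finally, every $c\in\cC_j$ has $\rho_\Omega(c)\le9r_j$, so property 3 follows from \eqref{eq:lattice} with $h=t=r_j$.
\end{proof}

\section{Analytical framework: eigenvalue counting and wave packets}\label{sec:framework}

\subsection{A counting lemma for two projections}

\begin{lemma}\label{lem:count}
Let $P$ and $B$ be orthogonal projections on a Hilbert space such that $T=BPB$ is compact, and let $\epsilon\in(0,1/2)$. Let $(\psi_i)_{i\in I}$ be a countable family of vectors with
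\begin{equation}\label{eq:lower}
\|Pf\|^2\le\sum_{i\in I}|\langle f,\psi_i\rangle|^2\qquad\text{for all }f.
\end{equation}
Let $J\subset I$ be finite. Suppose that for each $i\notin J$ there is a number $w_i\ge0$ such that either
\[
\textup{(a)}\quad\|B\psi_i\|\le\epsilon w_i,\qquad\text{or}\qquad\textup{(b)}\quad P\psi_i=\psi_i\ \text{ and }\ \|(1-B)\psi_i\|\le\epsilon w_i.
\]
Then $M_\epsilon(T)\le\#J+\sum_{i\notin J}w_i^2$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the eigenvectors of $T$ with eigenvalues in $(\epsilon,1-\epsilon)$, and let $\Pi$ be the orthogonal projection onto $W$. Note that $W$ lies in the range of $B$. We claim that
\[
\|\Pi\psi_i\|^2\le\epsilon w_i^2\qquad(i\notin J).
\]
In case (a), this follows from $\Pi=\Pi B$. In case (b), we use the positive operator $B-T=B(1-P)B$, which commutes with $\Pi$ and is at least $\epsilon$ on $W$. Since $(1-P)\psi_i=0$,
\[
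\epsilon\|\Pi\psi_i\|^2\le\langle(B-T)\psi_i,\psi_i\rangle=\|(1-P)B\psi_i\|^2=\|(1-P)(1-B)\psi_i\|^2\le\epsilon^2w_i^2.
\]

Now let $f_1,\dots,f_k$ be an orthonormal basis of $\{f\in W:f\perp\psi_i\text{ for all }i\in J\}$, so that $k\ge M_\epsilon(T)-\#J$. Each $f_n$ satisfies $\|Pf_n\|^2=\langle Tf_n,f_n\rangle\ge\epsilon$. By \eqref{eq:lower}, Bessel's inequality in $W$, and the claim,
\[
\epsilon k\le\sum_{i\notin J}\sum_{n=1}^k|\langle f_n,\psi_i\rangle|^2\le\sum_{i\notin J}\|\Pi\psi_i\|^2\le\epsilon\sum_{i\notin J}w_i^2.\qedhere
\]
\end{proof}

\subsection{Wave packets on a cube}

Fix an integer $m\ge1$. Let $u$ be the uniform probability density on $Q(0,1/m)$, and set
\[
\phi=\chi_{Q(0,2)}*\underbrace{u*\cdots*u}_{m\text{ factors}}.
\]
The $m$-fold convolution of $u$ is a probability density on $Q(0,1)$. Hence $\phi=1$ on $Q(0,1)$ and $\phi=0$ outside $Q(0,3)$. For $r>0$ and $c,\xi\in\R^d$, define the wave packet
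\begin{equation}\label{eq:packet}
\psi_{r,c,\xi}(x)=(2\pi r)^{-d/2}\,\phi\Bigl(\frac{x-c}r\Bigr)e^{i\xi\cdot x}.
\end{equation}
It vanishes outside $Q(c,3r)$.

\begin{lemma}\label{lem:packets}
For every $f\in L^2(\R^d)$,
\begin{equation}\label{eq:parseval}
\int_{Q(c,r)}|f|^2\le\sum_{\xi\in r^{-1}\Z^d}|\langle f,\psi_{r,c,\xi}\rangle|^2.
\end{equation}
If $A\subset\R^d$ is measurable and $\|\eta-\xi\|_\infty\ge\rho>0$ for all $\eta\in A$, then
\begin{equation}\label{eq:tail}
\|B_A\psi_{r,c,\xi}\|\le\Bigl(\frac m{r\rho}\Bigr)^m.
\end{equation}
\end{lemma}

\begin{proof}
The functions $(2\pi r)^{-d/2}e^{i\xi\cdot x}$, $\xi\in r^{-1}\Z^d$, form an orthonormal basis of $L^2(Q(c,\pi r))$. As $3<\pi$, Parseval's identity shows that the sum in \eqref{eq:parseval} equals $\int|f(x)|^2\phi((x-c)/r)^2\,dx$. This proves \eqref{eq:parseval}.

Define $g$ by \eqref{eq:packet} with $\chi_{Q(0,2)}$ in place of $\phi$. Then $\|g\|^2=(2/\pi)^d\le1$, and
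\[
\widehat{\psi_{r,c,\xi}}(\eta)=\widehat g(\eta)\,\widehat u\bigl(r(\eta-\xi)\bigr)^m,\qquad|\widehat u(\zeta)|=\prod_{k=1}^d\Bigl|\frac{\sin(\zeta_k/m)}{\zeta_k/m}\Bigr|\le\frac m{\|\zeta\|_\infty}.
\]
So $|\widehat{\psi_{r,c,\xi}}|\le(m/(r\rho))^m|\widehat g|$ on $A$, and Plancherel's theorem gives \eqref{eq:tail}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:main}

By \eqref{eq:compare}, it suffices to prove \eqref{eq:sharp}. Set
\[
m=\lceil L\rceil+d,\qquad r_j=2^jm/\ell_S,\qquad t_j=m/r_j=2^{-j}\ell_S.
\]
Apply Proposition \ref{prop:cover} to $F$ with these radii $r_j$. We shall use Lemma \ref{lem:count} with $P=P_F$, $B=B_S$ and the packets
\[
\psi_{r_j,c,\xi},\qquad0\le j\le j_*,\quad c\in\cC_j,\quad\xi\in r_j^{-1}\Z^d.
\]
Since the cubes $Q(c,r_j)$ cover $F$, summing \eqref{eq:parseval} over them gives \eqref{eq:lower}.

Let $J$ be the finite set of indices $(j,c,\xi)$ with $\rho_S(\xi)\le2t_j$. For any other index, write $\psi$ for its packet and put $w=(t_j/\rho_S(\xi))^d$. Then
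\[
\Bigl(\frac m{r_j\,\rho_S(\xi)}\Bigr)^m=\Bigl(\frac{t_j}{\rho_S(\xi)}\Bigr)^{m-d}w\le2^{-L}w=\epsilon w.
\]
There are two cases.
\begin{itemize}
\item If $\xi\notin S$, then by \eqref{eq:side} we may apply \eqref{eq:tail} with $A=S$ and $\rho=\rho_S(\xi)$. This gives $\|B_S\psi\|\le\epsilon w$, which is (a).
\item If $\xi\in S$, the same argument with $A=\R^d\setminus S$ gives $\|(1-B_S)\psi\|\le\epsilon w$. Also, $2t_j<\rho_S(\xi)\le\ell_S=t_0$ by Lemma \ref{lem:geometry}, so $j\ge1$. Hence $\psi$ is supported in $Q(c,3r_j)\subset F$, and (b) holds.
\end{itemize}

In the bound of Lemma \ref{lem:count}, an index contributes $1$ if it lies in $J$, and $w^2$ otherwise. Either contribution is at most $9^d(1+\rho_S(\xi)/t_j)^{-2d}$. We sum over $\xi$ by \eqref{eq:lattice}, with $h=1/r_j$ and $t=t_j=mh$, and over $c$ by Proposition \ref{prop:cover}. Since $\ell_S/t_j=2^j$ and $\ell_F/r_j=R/(2^jm)$, the result is
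\[
M_\epsilon(T)\lesssim\sum_{j=0}^{j_*}\frac1{\kappa_{\partial F}}\Bigl(1+\frac R{2^jm}\Bigr)^{d-1}\cdot\frac{m^d\,2^{j(d-1)}}{\kappa_{\partial S}}=\frac m{\kappa_{\partial F}\,\kappa_{\partial S}}\sum_{j=0}^{j_*}(2^jm+R)^{d-1}.
\]
The definition of $j_*$ gives $2^{j_*}m\le\max\{m,2R\}$, and we have $L\le m\le(d+2)L$. So the last sum has $\lesssim\log(2+R/L)$ terms, each of which is $\lesssim(R+L)^{d-1}$. This proves \eqref{eq:sharp}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

As in \cite{MRS24,HIM25}, the main term is identified through the trace. By \eqref{eq:trace}, $\int_0^1N_s(T)\,ds=\sum_n\lambda_n=(2\pi)^{-d}|F||S|$. Therefore
\begin{equation}\label{eq:average}
\bigl|N_\epsilon(T)-(2\pi)^{-d}|F||S|\bigr|\le\int_0^1|N_\epsilon(T)-N_s(T)|\,ds.
\end{equation}
For $s\in(0,1)$, put $L_s=\log(\min\{s,1-s\}^{-1})\ge1$ and $\tau=2^{-L-L_s}\le1/4$. Both $\epsilon$ and $s$ lie in $(\tau,1-\tau)$, so Theorem \ref{thm1} gives
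\[
|N_\epsilon(T)-N_s(T)|\le M_\tau(T)\lesssim E(L+L_s)\le(1+L_s)^dE(L).
\]
The last step uses $L\ge1$ and the inequality $E(aL)\le a^dE(L)$ for $a\ge1$, which is clear from \eqref{eq:sharp}. Since $\int_0^1(1+L_s)^d\,ds\lesssim1$, the right-hand side of \eqref{eq:average} is $\lesssim E(L)$. The final assertion of the theorem follows from \eqref{eq:compare}.\qed

\end{document}
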